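\documentclass[journal,onecolumn,12pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\essup}{ess\,sup}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\Pro}{\mathsf{P}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\hI}{\hat{\mathsf{I}}}
\newcommand{\hJ}{\hat{\mathsf{J}}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\WADD}{\mathrm{WADD}}

\begin{document}

\title{A Short Proof of the Delay Bound for the\\ Window-Limited CUSUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the online detection of a change from a known density to a parametric density whose parameters are unknown. For this problem Xie, Moustakides and Xie introduced the Window-Limited CUSUM test, bounded its worst-case delay, and deduced its first-order asymptotic optimality. Their proof, and a recent shorter one by Lee and Xie, estimate three stopped sums of dependent terms and the mean overshoot of the threshold. We give a proof with one stopped sum and no estimate of the mean overshoot. Capping the increments at a constant level yields a delay bound that involves only first moments, and the original theorem, with the same constants, follows from one choice of the cap. Another choice shows that asymptotic optimality requires no second moment.
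\end{abstract}

\section{Introduction}\label{sec:intro}

In online changepoint detection, observations arrive one at a time and their distribution switches at an unknown instant. An alarm should follow the switch quickly and should rarely precede it. When the densities before and after the change are both known, Page's cumulative sum (CUSUM) test \cite{page} resolves this tradeoff optimally \cite{lorden71,moustakides86}, and its statistic obeys a one-step recursion.

Often the post-change density is known only up to a parameter. The Window-Limited CUSUM (WLCUSUM) of Xie, Moustakides and Xie \cite{xmx} keeps the recursion and inserts into it an estimate computed from the last $w$ samples. The main result of \cite{xmx} is an explicit bound on the worst-case delay of this test, from which first-order asymptotic optimality follows. Overlapping windows make the increments of the statistic dependent, and most of the work in the original proof goes into the amount by which their sum overshoots the threshold.

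In this article we show that this work can be avoided. In the analysis, though not in the test, we cap each increment at a level $c$. Up to the alarm, the capped sum can never exceed the threshold by more than $c$. The price is a smaller drift, and this loss can be read from the distribution of a single increment. Our contributions are: (i)~A delay bound in terms of the capped drift, proved by summing a one-step inequality (Lemma~\ref{lem:cap}). (ii)~A self-contained derivation from it of Theorems~1 and~2 of \cite{xmx}, with the same constants and rates. (iii)~As a by-product, asymptotic optimality without second moments.

Section~\ref{sec:related} describes earlier proofs and the ideas we borrow. Sections~\ref{sec:setup} and~\ref{sec:test} fix the model, the test and the assumptions, and Section~\ref{sec:theory} gives the complete proof. The Appendix is needed only for item~(iii).

\section{Related Work}\label{sec:related}

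The worst-case delay criterion and its asymptotic lower bound are due to Lorden \cite{lorden71}. Likelihood ratios built from estimates that use only past data go back to Robbins and Siegmund \cite{rs} and were applied to change detection by Lorden and Pollak \cite{lp}. Lai \cite{lai} analyzed window-limited generalized likelihood ratio tests.

There are two earlier routes to the bound considered here. The original one \cite{xmx} combines a Wald identity for dependent terms, in the spirit of \cite{janson,moustakides99}, with an adaptation of Lorden's ladder variable analysis of the overshoot \cite{lorden70}. The simplest proof known to us, and the closest earlier work, is that of Lee and Xie \cite[Theorem~3]{leexie}. It is written for generalized linear models but carries over to the present setting. It keeps the Wald identities and replaces the ladder variables by the Cauchy--Schwarz inequality. Remark~\ref{rem:compare} compares both with our argument.

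The test has been extended to nonparametric estimates \cite{liang} and to controlled sensing \cite{vfm}, in both cases under second moment conditions. Mixtures over window lengths are treated in \cite{hpk} under a bound on the conditional mean excess of the increments. For Gaussian mean shifts, Halme, Veeravalli and Koivunen \cite{hvk} obtain a sharper delay bound with a constant overshoot term.

Our ingredients all have precedents. Capping is the textbook device in the proof of the elementary renewal theorem \cite[Section~3.3]{ross}. Independence at lag $w$ underlies Janson's renewal theory for dependent variables \cite{janson} and is used in \cite{xmx,leexie}. Viewing the drift as the full information minus an estimation loss appears in \cite{rs,hvk,leexie}. What we add is the observation that the losses from estimation and from capping form one nonnegative function of the window, so that a single inequality handles both and recovers the constants of \cite{xmx}.

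\section{Preliminaries}\label{sec:setup}

\subsection{Problem Setup}

Let $\xi_1,\xi_2,\ldots$ be independent random vectors. For a deterministic changepoint $\tau\geq0$, the density of $\xi_t$ is $\f_\infty(\cdot)$ if $t\leq\tau$ and $\f_0(\cdot,\theta)$ if $t>\tau$. Only $\tau$ and $\theta\in\Theta$ are unknown. We write $\Pro_\tau^\theta,\Exp_\tau^\theta$ for the resulting probability and expectation, and $\Pro_\infty,\Exp_\infty$ when there is no change. Put $\cF_t=\sigma\{\xi_1,\ldots,\xi_t\}$, with $\cF_0$ trivial, and $x^+=\max\{x,0\}$.

A test is an $\{\cF_t\}$-stopping time $T$. It is judged by its average run length (ARL) $\Exp_\infty[T]$, which must be at least a prescribed $\gamma>1$, and by its worst-case average detection delay
\[
\WADD(T)=\sup_{\tau\geq0}\,\essup\Exp_\tau^\theta[(T-\tau)^+|\cF_\tau].
\]

\subsection{The CUSUM Benchmark}

When $\theta$ is known, CUSUM accumulates the log-likelihood ratios $Z_t$, whose post-change mean is the Kullback--Leibler number $\I_0$:
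\[
Z_t=\log\frac{\f_0(\xi_t,\theta)}{\f_\infty(\xi_t)},\qquad \I_0=\Exp_0^\theta[Z_1].
\]
Lorden \cite{lorden71} proved that if $0<\I_0<\infty$ then, as $\gamma\to\infty$,
\begin{equation}\label{eq:lorden}
\inf\{\WADD(T):\Exp_\infty[T]\geq\gamma\}=\frac{\log\gamma}{\I_0}\big(1+o(1)\big).
\end{equation}
Tests that meet the ARL constraint and attain the right-hand side are called first-order asymptotically optimal. We quote \eqref{eq:lorden} only as the benchmark, and none of our upper bounds depends on it.

\section{The Window-Limited CUSUM Test}\label{sec:test}

Fix a window length $w\geq1$ and a measurable estimator $g$ with values in $\Theta$, and let $\hth_t=g(\xi_{t-w+1},\ldots,\xi_t)$. Starting from $\cS_w=\cU_w=0$, define for $t>w$
\[
\ell_t=\log\frac{\f_0(\xi_t,\hth_{t-1})}{\f_\infty(\xi_t)},\qquad
\cS_t=\cS_{t-1}^++\ell_t,\qquad
\cU_t=\cU_{t-1}+\ell_t.
\]
For a threshold $\nu>0$, the WLCUSUM test and its counterpart without resets are
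\[
\cT=\inf\{t>w:\cS_t\geq\nu\},\qquad \cT'=\inf\{t>w:\cU_t\geq\nu\}.
\]

\subsection{Assumptions and Basic Observations}

Under $\Pro_0^\theta$ the increments $\ell_t$ are identically distributed. Let $\hI_0=\Exp_0^\theta[\ell_t]$ and $\hJ_0=\Exp_0^\theta[\ell_t^2]$. We use two conditions.
\begin{itemize}
\item[B1:] The means $\I_0$ and $\hI_0$ are finite and strictly positive.
\item[B2:] As $w\to\infty$, $\I_0-\hI_0=O(1/w)$ and $\hJ_0=O(1)$.
\end{itemize}
Both follow from the hypotheses of \cite{xmx}, namely its Assumptions A3 and A4 together with $\hI_0>0$. Condition B1 is in force throughout, while B2 is used only in Theorem~\ref{th:opt}.

Given $\cF_{t-1}$, the function $\f_0(\cdot,\hth_{t-1})$ is a fixed probability density and $\xi_t$ is a fresh sample. Integrating over $\xi_t$ therefore gives
\begin{equation}\label{eq:density}
\Exp_\infty[e^{\ell_t}|\cF_{t-1}]\leq1,\qquad \Exp_0^\theta[e^{\ell_t-Z_t}|\cF_{t-1}]\leq1.
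\end{equation}
Since $x\leq e^x-1$, the second inequality shows that no estimate produces more drift than the true parameter:
\begin{equation}\label{eq:gibbs}
\Exp_0^\theta[\ell_t|\cF_{t-1}]\leq\I_0.
\end{equation}

\section{Theoretical Analysis}\label{sec:theory}

We first treat false alarms and the location of the worst case. These two facts are known \cite[Lemmas~3--5]{xmx}, and we include condensed versions of the standard arguments for completeness.

\begin{lemma}[ARL of WLCUSUM]\label{lem:arl}
We have $\Exp_\infty[\cT]\geq e^\nu$.
\end{lemma}
\begin{proof}
By \eqref{eq:density}, $\Exp_\infty[e^{\cS_t}|\cF_{t-1}]\leq\max\{e^{\cS_{t-1}},1\}\leq e^{\cS_{t-1}}+1$. Hence $\{e^{\cS_t}-t\}_{t\geq w}$ is a supermartingale that starts at $1-w\leq0$. Stopping it at $\min\{\cT,n\}$ gives $e^\nu\,\Pro_\infty(\cT\leq n)\leq\Exp_\infty[\cT]$ for all $n>w$. Either the right-hand side is infinite or the probability tends to one, and the claim holds in both cases.
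\end{proof}

\begin{lemma}[Worst-case changepoint]\label{lem:worst}
We have $\WADD(\cT)=\Exp_0^\theta[\cT]\leq\Exp_0^\theta[\cT']$.
\end{lemma}
\begin{proof}
Let the change occur at $\tau$, and run a second copy of the test on $\xi_{\tau+1},\xi_{\tau+2},\ldots$ alone. Its statistic equals $0\leq\cS_{\tau+w}^+$ at time $\tau+w$ and then receives the same increments $\ell_t$, so it is at most $\cS_t$ for all $t>\tau+w$. Thus $(\cT-\tau)^+$ is at most the number of samples taken by the copy. That number is independent of $\cF_\tau$ and has mean $\Exp_0^\theta[\cT]$. This gives $\WADD(\cT)\leq\Exp_0^\theta[\cT]$, and $\tau=0$ gives equality. Finally $\cS_t\geq\cU_t$ by induction, so $\cT\leq\cT'$.
\end{proof}

The next lemma is the core of the proof.

\begin{lemma}[Capped drift bound]\label{lem:cap}
Let $c>0$ and $\mu_c=\Exp_0^\theta[\min\{\ell_t,c\}]$. If $\mu_c>0$, then
\[
\Exp_0^\theta[\cT']\leq\frac{\nu+w\I_0+c}{\mu_c}.
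\]
\end{lemma}
\begin{proof}
Put $y_t=\min\{\ell_t,c\}$ and $p_t=\Pro_0^\theta(\cT'\geq t)$. For every $n>w$,
\begin{equation}\label{eq:path}
\sum_{t=w+1}^n y_t\ind{\cT'\geq t}\leq\nu+c,
\end{equation}
because the term at $N=\min\{\cT',n\}$ is at most $c$ and the earlier ones add up to at most $\cU_{N-1}<\nu$.

Consider the loss of drift $d_t=\I_0-\Exp_0^\theta[y_t|\cF_{t-1}]$. It is nonnegative by \eqref{eq:gibbs} and has mean $\I_0-\mu_c$. It is a function of $\xi_{t-w},\ldots,\xi_{t-1}$, so it is independent of the event $\{\cT'\geq t-w\}\in\cF_{t-w-1}$. This event contains $\{\cT'\geq t\}\in\cF_{t-1}$, and therefore
\begin{equation}\label{eq:step}
\Exp_0^\theta[y_t\ind{\cT'\geq t}]=\I_0p_t-\Exp_0^\theta[d_t\ind{\cT'\geq t}]\geq\I_0p_t-(\I_0-\mu_c)p_{t-w}.
\end{equation}
Let $m_n=p_1+\cdots+p_n$ and note that $p_1=\cdots=p_w=1$. Summing \eqref{eq:step} over $w<t\leq n$ and using \eqref{eq:path},
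\[
\nu+c\geq\I_0(m_n-w)-(\I_0-\mu_c)m_n=\mu_cm_n-w\I_0.
\]
The lemma follows since $m_n\uparrow\Exp_0^\theta[\cT']$.
\end{proof}

To obtain Theorem~1 of \cite{xmx}, it only remains to choose the cap.

\begin{theorem}[WADD of WLCUSUM]\label{th:wadd}
For $\nu=\log\gamma$ we have $\Exp_\infty[\cT]\geq\gamma$ and
\begin{equation}\label{eq:main}
\WADD(\cT)=\Exp_0^\theta[\cT]\leq\Exp_0^\theta[\cT']\leq
\frac{\log\gamma+\frac{\hJ_0}{\hI_0}+\Big(\frac{\hJ_0}{\hI_0}\log\gamma\Big)^{1/2}+w\I_0+\Big(\frac{\hJ_0}{\hI_0}\I_0w\Big)^{1/2}}{\hI_0}.
\end{equation}
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:arl} and~\ref{lem:worst} give everything except the last inequality, for which we may assume $\hJ_0<\infty$. Set
\[
a=\hJ_0/\hI_0,\qquad b=\nu+w\I_0,\qquad r=a+\sqrt{ab},\qquad c=r/2.
\]
Then $r(r-a)\geq ab$, that is, $a/r\leq r/(b+r)$. The parabola $x-x^2/(4c)$ lies below $x$ and has maximum $c$, so it lies below $\min\{x,c\}$. Consequently
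\[
\mu_c\geq\hI_0-\frac{\hJ_0}{4c}=\hI_0\Big(1-\frac{a}{2r}\Big)\geq\hI_0\,\frac{b+c}{b+r}>0,
\]
and Lemma~\ref{lem:cap} yields
\begin{equation}\label{eq:ab}
\Exp_0^\theta[\cT']\leq\frac{b+c}{\mu_c}\leq\frac{b+a+\sqrt{ab}}{\hI_0}.
\end{equation}
This implies \eqref{eq:main} because $\sqrt{ab}\leq\sqrt{a\nu}+\sqrt{a\I_0w}$.
\end{proof}

\begin{remark}[Comparison with earlier proofs]\label{rem:compare}
Both \cite{xmx} and \cite{leexie} estimate the expectations of the three sums
\[
\sum_{t=w+1}^{\cT'+w}\ell_t,\qquad\sum_{t=\cT'+1}^{\cT'+w}\ell_t,\qquad\sum_{t=w+1}^{\cT'+w}\ell_t^2.
\]
They then bound the mean overshoot through the third sum, using ladder variables in \cite{xmx} and the Cauchy--Schwarz inequality in \cite{leexie}. That bound depends on the unknown delay, so both finish by solving a quadratic inequality.

Lemma~\ref{lem:cap} rests on the same two properties of the model, \eqref{eq:gibbs} and independence at lag $w$, and like \cite{leexie} it works on a finite horizon. However, it has a single sum, which ends at $\cT'$ and is bounded by a constant on every path, and the resulting inequality is linear in the delay. The second moment enters only afterwards, through a scalar inequality for one increment, and never interacts with the stopping time. Nothing is lost in the constants, since \eqref{eq:ab} is the slightly sharper form of the bound given in \cite{leexie}.
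\end{remark}

We now let the window grow with $\gamma$ and recover Theorem~2 of \cite{xmx}.

\begin{theorem}[Asymptotic optimality of WLCUSUM]\label{th:opt}
Assume B2, let $\nu=\log\gamma$, and let $w\to\infty$ with $w=o(\log\gamma)$ as $\gamma\to\infty$. Then
\[
\Exp_0^\theta[\cT]\Big/\frac{\log\gamma}{\I_0}\leq1+O\Big(\frac{1}{\sqrt{\log\gamma}}\Big)+O\Big(\frac1w\Big)+O\Big(\frac{w}{\log\gamma}\Big),
\]
and WLCUSUM is first-order asymptotically optimal. The remainder in this bound has its smallest order, $1/\sqrt{\log\gamma}$, when $w$ is of order $\sqrt{\log\gamma}$.
\end{theorem}
\begin{proof}
In \eqref{eq:ab} we have $a=O(1)$ and $b=O(\nu)$, so the numerator equals $\nu\{1+O(w/\nu)+O(\nu^{-1/2})\}$. Multiplying by $\I_0/\hI_0=1+O(1/w)$ and dividing by $\nu$ gives the bound. Since $\Exp_\infty[\cT]\geq\gamma$ and $\WADD(\cT)=\Exp_0^\theta[\cT]$, the test attains \eqref{eq:lorden}. Finally, $1/w+w/\nu\geq2/\sqrt\nu$, and the two sides have the same order exactly when $w$ is of order $\sqrt\nu$.
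\end{proof}

This completes the proof of the main results of \cite{xmx}. Because Lemma~\ref{lem:cap} does not involve $\hJ_0$, it also gives conclusions that do not follow from \eqref{eq:main}.

\begin{theorem}[Bounds without $\hJ_0$]\label{th:extra}
Let $\nu=\log\gamma$ and $\gamma\to\infty$, and allow $\hJ_0=\infty$.
\begin{itemize}
\item[(i)] If $w=o(\log\gamma)$ and $\hI_0\to\I_0$, then WLCUSUM is first-order asymptotically optimal.
\item[(ii)] If the window and the estimator are fixed and $\Exp_0^\theta[e^{\lambda Z_1}]<\infty$ for some $\lambda\in(0,1]$, then $\WADD(\cT)\leq(\log\gamma)/\hI_0+O(\log\log\gamma)$.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{eq:density}, the drift lost to the cap can be bounded uniformly over all windows and estimators. The Appendix gives the computation.
\end{proof}

\section{Conclusion}

The delay bound and the asymptotic optimality of WLCUSUM follow from the pathwise bound \eqref{eq:path} and the one-step inequality \eqref{eq:step}. Moment assumptions serve only to select the cap. The argument uses nothing about $\f_0(\cdot,\hth_{t-1})$ except that it is a density computed by a fixed rule from the last $w$ samples, so it applies equally to nonparametric and predictive density estimates. It would be interesting to know whether a cap that depends on the distance to the threshold gives a remainder independent of $\nu$ under second moments alone, as Lorden's inequality \cite{lorden70} does for i.i.d.\ increments.

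\appendix

\begin{proof}[Proof of Theorem~\ref{th:extra}]
Since $(x+y)^+\leq x^++y^+$ and $y^+\leq e^y$,
\[
\ell_t-\min\{\ell_t,c\}=(\ell_t-c)^+\leq(Z_t-c/2)^++e^{\ell_t-Z_t-c/2}.
\]
Taking expectations and using \eqref{eq:density} gives $\mu_c\geq\hI_0-\varepsilon(c)$, where
\[
\varepsilon(c)=\Exp_0^\theta[(Z_1-c/2)^+]+e^{-c/2}
\]
depends on neither the window nor the estimator. Whenever $\varepsilon(c)<\hI_0$, Lemmas~\ref{lem:worst} and~\ref{lem:cap} yield
\begin{equation}\label{eq:eps}
\WADD(\cT)\leq\frac{\nu+w\I_0+c}{\hI_0-\varepsilon(c)}.
\end{equation}

For (i), $Z_1$ is integrable, so $\varepsilon(c)\to0$ as $c\to\infty$. With $c=\sqrt\nu$ the right-hand side of \eqref{eq:eps} is $(\nu/\I_0)(1+o(1))$, and Lemma~\ref{lem:arl} supplies the ARL constraint.

For (ii), the inequality $x^+\leq e^{\lambda x}/\lambda$ gives $\varepsilon(c)=O(e^{-\lambda c/2})$. With $c=(2/\lambda)\log\nu$ we have $\varepsilon(c)=O(1/\nu)$, and the right-hand side of \eqref{eq:eps} is $\nu/\hI_0+O(\log\nu)$.
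\end{proof}

\begin{thebibliography}{99}

\bibitem{page}
E.~S. Page, ``Continuous inspection schemes,'' \emph{Biometrika}, vol.~41, no.~1/2, pp.~100--115, 1954.

\bibitem{lorden71}
G.~Lorden, ``Procedures for reacting to a change in distribution,'' \emph{Ann. Math. Statist.}, vol.~42, no.~6, pp.~1897--1908, 1971.

\bibitem{moustakides86}
G.~V. Moustakides, ``Optimal stopping times for detecting changes in distributions,'' \emph{Ann. Statist.}, vol.~14, no.~4, pp.~1379--1387, 1986.

\bibitem{xmx}
L.~Xie, G.~V. Moustakides, and Y.~Xie, ``Window-limited CUSUM for sequential change detection,'' arXiv:2206.06777, 2022.

\bibitem{rs}
H.~Robbins and D.~Siegmund, ``The expected sample size of some tests of power one,'' \emph{Ann. Statist.}, vol.~2, no.~3, pp.~415--436, 1974.

\bibitem{lp}
G.~Lorden and M.~Pollak, ``Nonanticipating estimation applied to sequential analysis and changepoint detection,'' \emph{Ann. Statist.}, vol.~33, no.~3, pp.~1422--1454, 2005.

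\bibitem{lai}
T.~L. Lai, ``Information bounds and quick detection of parameter changes in stochastic systems,'' \emph{IEEE Trans. Inform. Theory}, vol.~44, no.~7, pp.~2917--2929, 1998.

\bibitem{janson}
S.~Janson, ``Renewal theory for $m$-dependent variables,'' \emph{Ann. Probab.}, vol.~11, no.~3, pp.~558--568, 1983.

\bibitem{moustakides99}
G.~V. Moustakides, ``Extension of Wald's first lemma to Markov processes,'' \emph{J. Appl. Probab.}, vol.~36, no.~1, pp.~48--59, 1999.

\bibitem{lorden70}
G.~Lorden, ``On excess over the boundary,'' \emph{Ann. Math. Statist.}, vol.~41, no.~2, pp.~520--527, 1970.

\bibitem{leexie}
J.~Lee and Y.~Xie, ``Quickest change-point detection in generalized linear models with variational estimation,'' arXiv:2610.16616, 2026.

\bibitem{liang}
Y.~Liang and V.~V. Veeravalli, ``Quickest change detection with post-change density estimation,'' arXiv:2311.15128, 2023.

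\bibitem{vfm}
V.~V. Veeravalli, G.~Fellouris, and G.~V. Moustakides, ``Quickest change detection with controlled sensing,'' arXiv:2310.17223, 2023.

\bibitem{hpk}
T.~Halme, H.~V. Poor, and V.~Koivunen, ``Adaptive sequential change detection using mixtures of predictive distributions,'' arXiv:2606.05072, 2026.

\bibitem{hvk}
T.~Halme, V.~V. Veeravalli, and V.~Koivunen, ``Quickest change detection for multiple data streams using the James--Stein estimator,'' arXiv:2404.05486, 2024.

\bibitem{ross}
S.~M. Ross, \emph{Stochastic Processes}, 2nd~ed. New York: Wiley, 1996.

\end{thebibliography}

\end{document}
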